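\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Optimal error terms in Gelfond's problems]{Generalized Thue-Morse polynomials and the optimal error terms in Gelfond's three problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform norm of $\sum_{n<N}e^{2\pi i(cs_q(n)+nx)}$, where $s_q$ is the sum of digits in base $q$, grows like $N^{\gamma(q;c)}$. We show that $\lambda=\max_{0<j<m}\gamma(q;j/m)$ determines the true size of the errors in Gelfond's three problems on $s_q$ modulo $m$, taken along arithmetic progressions. For two coprime bases, the best exponent is always the larger of the two values of $\lambda$. For primes and for squares, the best error terms are $N^\lambda/\log N$ and $N^{2\lambda-1}$, for all but finitely many pairs $(q,m)$. Polynomials of higher degree are treated in large bases. We also prove Newman's phenomenon for primes: if $q\ge10^6$ is even and $q+1$ is squarefree, then one parity of $s_q(p)$ stays in the majority from some point on, and $\mu(q+1)$ tells which.
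\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $s_q(n)$ be the sum of the digits of $n$ in base $q$. Call a pair of integers $q,m\ge2$ \emph{admissible} if $\gcd(m,q-1)=1$. In 1968 Gelfond \cite{Gelfond} proved that, for an admissible pair, $s_q(n)$ is equidistributed modulo $m$ along every arithmetic progression, with a power saving. For $q=m=2$ he found the best exponent in the error term, namely $\log3/\log4$. He then asked for the distribution modulo $m$ of the digit sums in two coprime bases at once, of the digit sums of primes, and of the digit sums of polynomial values.

The first problem was solved by B\'esineau \cite{Besineau} and, with a power saving, by Kim \cite{Kim}. Mauduit and Rivat solved the second one \cite{MR2010}, and the third one for squares \cite{MR2009}. Higher degrees were treated in large prime bases by Drmota, Mauduit and Rivat \cite{DMR}, and cubes with $q=m=2$ by Spiegelhofer \cite{Sp}. M\"ullner and Shubin \cite{MS} have recently combined the first two problems; they also report a preprint claiming a full solution of the third. These results identify the main term and bound the error from above. How large is the error really? As far as we know, this has not been determined in any of the three problems, for any choice of the parameters.

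For primes the question has a concrete side. Newman \cite{Newman} discovered that among the multiples of $3$ up to any bound, those with an even binary digit sum are in the majority. The excess has order $N^{\log3/\log4}$ (see also \cite{Coquet,DSk,DSt}). Shevelev \cite{Shevelev} conjectured the opposite bias for the primes, and a similar bias has been observed numerically in base $10$ \cite{GS}. Proving such a bias requires an asymptotic formula for the error term of the Mauduit--Rivat theorem.
\medskip

We approach these questions through the generalized Thue-Morse sequences and polynomials
$$
t_n=t_n^{(q;c)}:=e(cs_q(n)),\qquad \sigma_N(x)=\sigma_N^{(q;c)}(x):=\sum_{0\le n<N}t_ne(nx),
$$
where $e(x)=e^{2\pi ix}$. Fan, Schmeling and Shen \cite[Main Theorem and Theorem 2.1]{FSS2021} proved that there is a number $\gamma=\gamma(q;c)$, the \emph{Gelfond exponent}, with the following two properties.
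\medskip

{\em
{\rm (I)} There is a constant $C$ such that $|\sigma_N(x)|\le CN^{\gamma}$ for all $N\ge1$ and all $x\in\T:=\R/\Z$.

{\rm (II)} $\gamma$ is the supremum of $\lim_{L\to\infty}L^{-1}\log_q|\sigma_{q^L}(x)|$ over the periodic points $x$ of the map $x\mapsto qx$ on $\T$.
}
\medskip

In \cite{FSS2022} they carried out the multifractal analysis of $\sigma_N$ for $q=2$. It shows in particular that the points with the maximal growth rate form a set of dimension zero. We shall use quantitative forms of this scarcity of large values to prove that the number
\begin{equation}\label{lambda}
\lambda=\lambda(q,m):=\max_{0<j<m}\gamma(q;j/m)
\end{equation}
governs all three problems. As in Gelfond's own theorem, the variable runs through an arithmetic progression $a \bmod r$. Implied constants may always depend on the bases, on the moduli $m$, on $c$ and on $\eps$.

For the first problem we obtain the best exponent in all cases.
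\medskip

\noindent{\bf Theorem A.} {\em
Let $(q_1,m_1)$ and $(q_2,m_2)$ be admissible, with $\gcd(q_1,q_2)=1$. Put $\lambda_i=\lambda(q_i,m_i)$ and $\lambda=\max(\lambda_1,\lambda_2)$.

{\rm (1)} For every $\eps>0$, uniformly in $a,r,l_1,l_2$, the number of $n<N$ with
$$
n\equiv a \bmod r,\qquad s_{q_1}(n)\equiv l_1\bmod m_1,\qquad s_{q_2}(n)\equiv l_2\bmod m_2
$$
is $N/(rm_1m_2)+O(N^{\lambda+\eps})$. If $\lambda_1\ne\lambda_2$, we may take $\eps=0$.

{\rm (2)} No exponent smaller than $\lambda$ is possible, even if the implied constant is allowed to depend on $r$.
}
\medskip

For comparison, Kim's exponent is $1-1/(480q^3m^2)$, where $q=\max q_i$ and $m=\max m_i$; it was improved in \cite{BK}. The proof of Theorem A, given in Section \ref{sec:two}, rests on Shmerkin's theorem \cite{Shmerkin} on convolutions of self-similar measures.
\medskip

We turn to the primes. Put
$$
E(N;l,a,r):=\sum_{\substack{p<N\\ p\equiv a\bmod r}}\Big(\mathbf 1_{s_q(p)\equiv l\bmod m}-\frac1m\Big).
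$$
We say that an admissible pair $(q,m)$ is \emph{large} if $q\ge10^6$ or $m\ge m_0$, where $m_0$ is an absolute constant fixed in the course of the proofs. Only finitely many admissible pairs are not large. For large pairs we shall see that
\begin{equation}\label{formula}
q^{\lambda(q,2)}=\cot\frac{\pi}{2q+2},\qquad
q^{\lambda(q,m)}=\frac{\sin\frac{\pi q}{m(q-1)}}{\sin\frac{\pi}{m(q-1)}}\quad(m\ge3).
\end{equation}

\noindent{\bf Theorem B.} {\em
Let $(q,m)$ be large. The following assertions hold.

{\rm (1)} $E(N;l,a,r)=O(N^\lambda/\log N)$, uniformly in $l,a,r$.

{\rm (2)} For fixed $r$ and $M=rq(q^2-1)$,
$$
E(N;l,a,r)\log N=\frac{M}{\varphi(M)}\sum_{\substack{n<N,\ \gcd(n,M)=1\\ n\equiv a\bmod r}}\Big(\mathbf 1_{s_q(n)\equiv l\bmod m}-\frac1m\Big)+o(N^\lambda).
$$

{\rm (3)} For $r=q(q^2-1)$, $a=1$ and some $l$, the $O$ in {\rm (1)} cannot be replaced by $o$.
}
\medskip

When no progression is imposed, the outcome depends on the M\"obius function at
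$$
q_*:=q+1\quad\text{if }m=2,\qquad q_*:=q-1\quad\text{if }m\ge3.
$$

\noindent{\bf Theorem C.} {\em
Let $(q,m)$ be large. The following assertions hold.

{\rm (1)} We have $E(N;l,0,1)=o(N^\lambda/\log N)$ for all $l$ if and only if $\mu(q_*)=0$.

{\rm (2)} If $m=2$ and $\mu(q+1)\ne0$, there are constants $C_2>C_1>0$ such that for all sufficiently large $N$,
$$
C_1\frac{N^\lambda}{\log N}\le\mu(q+1)\sum_{p<N}(-1)^{s_q(p)}\le C_2\frac{N^\lambda}{\log N}.
$$

{\rm (3)} If $m\ge3$ and $\mu(q-1)\neq0$, then each class modulo $m$ is, for infinitely many $N$, strictly the most frequent value of $s_q(p)$ among the primes $p<N$.
}
\medskip

Assertion (2) is the analogue of Shevelev's conjecture in large even bases, and it is unconditional. For example, $10^6+1=101\cdot9901$. So if we add up every sixth decimal digit of a prime, starting from the units, then even sums outnumber odd sums below every large $N$, by an amount of order $N^{0.9673\ldots}/\log N$.
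\medskip

Our last result concerns the third problem.
\medskip

\noindent{\bf Theorem D.} {\em
For every $d\ge2$ there is $q_0(d)$ with the following property. Let $(q,m)$ be admissible with $q\ge q_0(d)$, and let $P\in\Z[x]$ have degree $d$ and satisfy $P(n)\ge0$ for all integers $n\ge0$. Then for all $a,r,l$,
$$
\#\{n<N: n\equiv a\bmod r,\ s_q(P(n))\equiv l\bmod m\}=\frac N{rm}+O_{P,r}\big(N^{1-d(1-\lambda)}\big),
$$
and for some $a,r,l$ the $O$ cannot be replaced by $o$. For $P(n)=n^2$, both conclusions hold for all but finitely many admissible pairs $(q,m)$.
}
\medskip

Theorems B, C and D are proved by the circle method. In Section \ref{sec:max} we locate the cycle on which $\sigma_N$ has size $N^\lambda$. In Section \ref{sec:weighted} we show that if the $L^1$-norm of $\sigma_N$ is small, then an arithmetic weight can be inserted in $\sigma_N$ with an error $o(N^\gamma)$, so that the contribution of that cycle becomes a main term. The $L^1$-norm is small when $q$ is large, and also when $(q-1)c$ is close to an integer. In a small base with $m$ large, the remaining parameters $c=j/m$ are negligible by the estimates of Mauduit and Rivat. Primes are treated in Section \ref{sec:primes} and polynomials in Section \ref{sec:poly}.

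The use of $L^1$-norms in this subject goes back to Fouvry and Mauduit \cite{FM}. The way we sum over Farey arcs, by cutting the digits into three blocks, is modelled on Maynard's treatment of restricted digits in large bases \cite{Maynard}. The difference is that our main term is itself a power of $N$ smaller than the number of summands, so the middle block must be estimated with the exact Gelfond exponent.

Let us also say what is not proved. The pairs $(2,2)$ and $(10,2)$ are not large, and Shevelev's original conjecture remains open. In Theorems A and D, and in Theorem B when $\mu(q_*)=0$, optimality is obtained by choosing a progression. The error for $r=1$ may then be smaller.

\section{Maximizing cycles and the exponent $\lambda(q,m)$}\label{sec:max}

Write $\|x\|$ for the distance from $x$ to $\Z$, and put
$$
\delta=\delta(c):=1-\gamma(q;c),\qquad g(y):=\Big|\frac{\sin\pi qy}{q\sin\pi y}\Big|,\qquad h:=\log g,
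$$
$$
F_L(x):=q^{-L}|\sigma_{q^L}(x)|=\prod_{k=0}^{L-1}g(c+q^kx).
$$
The product formula and (I) give
\begin{equation}\label{cocycle}
F_{K+L}(x)=F_K(x)F_L(q^Kx),\qquad F_L(x)\ll q^{-\delta L}.
\end{equation}
Cutting $[0,N)$ into $q$-adic intervals, fewer than $q$ of each length, we get
\begin{equation}\label{cut}
|\sigma_N(x)|\le q\sum_{q^L\le N}q^LF_L(x).
\end{equation}
By (II), $-\delta\log q$ is the supremum of the means of $h(c+\cdot)$ over the cycles of $x\mapsto qx$. A cycle attaining it is called \emph{maximizing}.

The function $h$ is even and strictly concave on $(-1/q,1/q)$, because $h''(y)=\pi^2(\sin^{-2}\pi y-q^2\sin^{-2}\pi qy)<0$ for $0<|y|<1/q$. We also have $g(y)\le1/(q\sin\pi\|y\|)$, with equality at $y=1/(2q)$. Hence
\begin{equation}\label{mono}
g(y)\le g(\theta)\quad\text{if }\ 0\le\theta\le\tfrac1{2q}\ \text{ and }\ \|y\|\ge\theta;\qquad g\big(\tfrac1{2q}\big)>\tfrac2\pi .
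\end{equation}

Let $\beta:=\|(q-1)c\|$. Replacing $(c,x)$ by $(-c,-x)$ if necessary, we assume in the next three lemmas that $(q-1)c\equiv\beta\bmod1$. Given $x$, let $y_k\in[-\frac12,\frac12)$ be congruent to $c+q^kx$. Then
\begin{equation}\label{rec}
qy_k-y_{k+1}\equiv\beta\bmod1,\qquad\text{hence}\qquad q|y_k|+|y_{k+1}|\ge\beta .
\end{equation}

\subsection{Bounds for $\gamma(q;c)$}

\begin{lemma}\label{lem:crude}
For all $q$ and $c$ we have $g(\frac1{2q})\le q^{-\delta}\le g(\frac\beta{q+1})^{1/2}$.
\end{lemma}
\begin{proof}
Every point has a preimage $x$ with $\|c+x\|\le1/(2q)$. So $\max F_L\ge g(\frac1{2q})^L$, which gives the first inequality. By \eqref{rec}, one of $|y_k|$ and $|y_{k+1}|$ is at least $\beta/(q+1)$. The second inequality then follows from \eqref{mono}.
\end{proof}

In particular $\lambda(q,m)<1$ for every admissible pair.

\begin{lemma}\label{lem:two}
Let $q\ge10^6$, $\beta>0$ and $\theta=\beta/(q+1)$. Then $q^{-\delta}\le g(\theta)$. If $\beta=1/2$, equality holds and $\{\theta-c,-\theta-c\}$ is the only maximizing cycle.
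\end{lemma}
\begin{proof}
Put $\rho=-h'(\theta)/(q+1)$. By concavity, $0<-h'(\theta)\le-h'(\frac1{2q})=\pi\cot\frac\pi{2q}\le2q$, so $0<\rho\le2$. We claim that for $|y|\le1/2$,
\begin{equation}\label{subaction}
h(y)\le h(\theta)-\rho\big(\min(q|y|,\beta)+\min(|y|,\beta)-\beta\big),
\end{equation}
with strict inequality unless $|y|=\theta$. If $|y|<1/q$, the tangent line at $\theta$ gives $h(y)\le h(\theta)-\rho((q+1)|y|-\beta)$, strictly unless $|y|=\theta$, and this is enough. If $|y|\ge1/q$, the bracket in \eqref{subaction} is at most $|y|$. By the convexity of $u\mapsto e^{2u}/u$,
$$
g(y)e^{2|y|}\le\frac{e^{2|y|}}{2q|y|}\le\max\Big(\frac{e^{2/q}}2,\frac eq\Big)<\frac2\pi<g(\theta).
$$
The claim is proved.

By \eqref{rec}, $\min(q|y_k|,\beta)+\min(|y_{k+1}|,\beta)\ge\beta$. Summing \eqref{subaction} over a cycle, we see that the mean of $h(y_k)$ is at most $h(\theta)$, and that equality requires $|y_k|=\theta$ for all $k$. If $\beta=1/2$, then \eqref{rec} forces $y_{k+1}=-y_k$ in that case. Conversely $y_k=(-1)^k\theta$ satisfies \eqref{rec}.
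\end{proof}

\begin{lemma}\label{lem:one}
For every $q$ there is $\beta_0(q)>0$, equal to $1/3$ if $q\ge10^6$, with the following property. If $\beta\le\beta_0(q)$ and $\theta=\beta/(q-1)$, then $q^{-\delta}=g(\theta)$, and the fixed point $\theta-c$ is the only maximizing cycle.
\end{lemma}
\begin{proof}
We choose $\beta_0(q)$ so that $\beta\le\beta_0(q)$ implies
$$
\theta\le\frac1{2q},\qquad\frac12+\frac1{2q}+\beta<1,\qquad
K:=\frac{g(\frac1{2q})}{g(\theta)^2}\exp\frac{|h'(\theta)|}{q(q-1)}<1 .
$$
This is possible since $K\to g(\frac1{2q})<1$ as $\beta\to0$. For $q\ge10^6$ and $\beta\le1/3$ we have $g(\frac1{2q})<0.637$, $g(\theta)\ge\sin(\pi q\theta)/(\pi q\theta)>0.826$ and $|h'(\theta)|\le2q$, so that $K<0.94$.

Consider a cycle, and call $k$ \emph{small} if $|y_k|\le1/(2q)$. If $k$ and $k+1$ are both small, then $qy_k-y_{k+1}-\beta$ is an integer of modulus less than $1$. Thus
\begin{equation}\label{linear}
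y_{k+1}-\theta=q(y_k-\theta).
\end{equation}
If all indices are small, the cycle is therefore the fixed point $y_k=\theta$.

Otherwise, cut the cycle into groups, each made of $n\ge0$ small indices followed by one index which is not small. Let $y_1,\dots,y_{n+1}$ be a group. We have $g(y_{n+1})\le g(\frac1{2q})$. If $n\ge1$, we use $g(y_n)\le1$. For $k<n$, concavity, \eqref{linear} and $|y_n-\theta|\le1/q$ give
$$
h(y_k)\le h(\theta)+|h'(\theta)|\,q^{k-n-1}.
$$
So the product of the $g(y_k)$ over the group is at most $Kg(\theta)^{n+1}$, also when $n=0$. The mean of $h(y_k)$ over the cycle is then less than $h(\theta)$.
\end{proof}

\subsection{The value of $\lambda(q,m)$}
Let $(q,m)$ be admissible. We call $c=j/m$ \emph{extremal} if $(q-1)j\equiv\pm1\bmod m$.

\begin{prop}\label{prop:lambda}
If $m_0$ is large enough, then for every large pair the maximum in \eqref{lambda} is attained exactly at the extremal parameters, and \eqref{formula} holds. For extremal $c$ there is a unique maximizing cycle $\OO$, and its points have exact denominator $q_*$. If $m=2$, then $\OO=\{\pm\frac q{2q+2}\}$. If $m\ge3$, then $\OO$ is a fixed point.
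\end{prop}
\begin{proof}
If $m=2$, then $q\ge10^6$ is even and Lemma \ref{lem:two} applies. Let $m\ge3$ and $(q-1)j=1+km$. Choose $m_0$ so that $1/m\le\beta_0(q)$ for all large pairs. Lemma \ref{lem:one} gives $q^{-\delta(j/m)}=g(\theta)$ with $\theta=\frac1{m(q-1)}$. The maximizing fixed point is $\theta-j/m=-k/(q-1)$, and $\gcd(k,q-1)=1$.

It remains to show that $q^{-\delta}<g(\theta)$ when $\beta\ge2/m$. For $q\ge10^6$ this follows from Lemma \ref{lem:two}, since $\frac2{q+1}>\frac1{q-1}$. For $q<10^6$ it follows from Lemma \ref{lem:one} if $\beta\le\beta_0(q)$. If $\beta>\beta_0(q)$, it follows from Lemma \ref{lem:crude} once $m_0$ is large enough, because $g(\theta)\to1$ as $m\to\infty$.
\end{proof}

For Theorem A we need a lower bound which holds for small pairs too.

\begin{lemma}\label{lem:34}
If $(q,m)$ is admissible and $q\notin\{2,4\}$, then $\lambda(q,m)>3/4$.
\end{lemma}
\begin{proof}
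By Lemma \ref{lem:crude}, $q^\lambda\ge1/\sin\frac\pi{2q}$. For $q\ge7$ this exceeds $2q/\pi>q^{3/4}$, and for $q=6$ it exceeds $3.86>6^{3/4}$. If $q\in\{3,5\}$, then $m$ is odd. The fixed point above shows that $q^\lambda\ge qg(\frac1{m(q-1)})$. This is at least $2+\sqrt3>5^{3/4}$ if $q=5$, and at least $1+2\cos\frac\pi5>3^{3/4}$ if $q=3$ and $m\ge5$. If $q=m=3$, take $c=2/3$ and the cycle $\{\frac6{13},\frac5{13},\frac2{13}\}$. It gives
$$
3^{3\lambda}\ge\Big(1+2\cos\frac{10\pi}{39}\Big)\Big(1+2\cos\frac{4\pi}{39}\Big)\Big(1+2\cos\frac{14\pi}{39}\Big)>12.8>3^{9/4}.
$$
This completes the proof.
\end{proof}

\subsection{Sums over arithmetic progressions}
For $q$ even and $c=1/2$ we put
$$
\vartheta:=\frac\pi{2q+2},\qquad x_0:=-\frac q{2q+2}.
$$
Then $qx_0\equiv-x_0\bmod 1$, and $t_je(jx_0)=e^{2ij\vartheta}$ for $0\le j<q$. Therefore
\begin{equation}\label{Zq}
\sigma_{q^L}(x_0)=\begin{cases}\cot^L\vartheta&\text{if $L$ is even},\\ e^{i(q-1)\vartheta}\cot^L\vartheta&\text{if $L$ is odd}.\end{cases}
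\end{equation}

\begin{lemma}\label{lem:AP}
Let $(q,m)$ be large and let $c$ be extremal.

{\rm (1)} If $x$ is rational and its orbit does not fall into $\OO$, then $\sigma_N(x)=o(N^\lambda)$.

{\rm (2)} If $D=q^k(q^2-1)^k$ with $k\ge1$, then for every $a$ the sum of $t_n$ over $n<N$, $n\equiv a\bmod D$, is not $o(N^\lambda)$.
\end{lemma}
\begin{proof}
(1) The orbit falls into a cycle which is not maximizing. So $F_L(x)\ll q^{-\delta'L}$ for some $\delta'\in(\delta,1)$, and we apply \eqref{cut}.

(2) Put $D'=(q^2-1)^k$. The integers in question are $n=a_1+q^kn'$ with $n'\equiv a_2\bmod D'$, where $0\le a_1<q^k$ and $a_2$ are fixed. For $N=q^{k+L}$ the sum equals
$$
\frac{t_{a_1}}{D'}\sum_{x\in\T,\ D'x=0}e(-a_2x)\sigma_{q^L}(x)=\frac{t_{a_1}}{D'}\sum_{x\in\OO}e(-a_2x)\sigma_{q^L}(x)+o(q^{\lambda L}).
$$
Here we used (1): the points with $D'x=0$ are periodic and include $\OO$. If $m\ge3$, the sum over $\OO$ has modulus $q^{\lambda L}$. If $m=2$, it is $2\re\big(e(-a_2x_0)\sigma_{q^L}(x_0)\big)$. By \eqref{Zq}, this is $q^{\lambda L}$ times a constant depending only on the parity of $L$. The two constants cannot both vanish, since $0<(q-1)\vartheta<\pi$.
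\end{proof}

\section{Thue-Morse sequences in two bases}\label{sec:two}

Theorem A will follow from the next estimate.

\begin{theorem}\label{thm:product}
Let $q_1,q_2\ge2$ be coprime, let $c_1,c_2\in\R$ and put $\gamma_i=\gamma(q_i;c_i)$. For every $\eps>0$,
$$
\sup_{x\in\T}\Big|\sum_{n<N}t_n^{(q_1;c_1)}t_n^{(q_2;c_2)}e(nx)\Big|\ll N^{\max(\frac34,\frac{\gamma_1+\gamma_2}2)+\eps}.
$$
\end{theorem}

We use the following result of Shmerkin.

\begin{theorem}[{\cite[Theorem 7.2 and Lemma 1.7]{Shmerkin}}]\label{thm:Sh}
Let $p_1,p_2\ge2$ be integers with $\log p_1/\log p_2$ irrational. Let $\nu_i$ be the law of a random point of $[0,1]$ whose digits in base $p_i$ are independent, with a common distribution $\pi_i$. If
$$
u<\min\Big(1,\ \sum_{i=1}^2\frac{-\log\max_j\pi_i(j)}{\log p_i}\Big),
$$
then $\nu_1*\nu_2(J)\ll|J|^u$ for all intervals $J$ of length at most $1$.
\end{theorem}

Indeed, the theorem cited says that for $s>1$ the $L^s$-dimension of $\nu_1*\nu_2$ is the minimum of $1$ and the sum of the $L^s$-dimensions of the $\nu_i$. The latter are at least $-\log\max_j\pi_i(j)/\log p_i$. The lemma cited gives the bound on intervals when $s$ is large.

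\subsection{Proof of Theorem \ref{thm:product}}
We mark the objects attached to $(q_i,c_i)$ with an index $i$, and put $u=\min(1,2\delta_1+2\delta_2)$. Fix a large integer $K$. Let $p_i=q_i^K$, and let $P_i=p_i^{k_i}$ be the largest power of $p_i$ not exceeding $N^{1/2}$. Thus $P_i\asymp N^{1/2}$. Separating the low digits from the high ones and expanding the low part in Fourier series, we have
$$
t_n^{(i)}=t^{(i)}_{\lfloor n/P_i\rfloor}\sum_{0\le a<P_i}\frac{\sigma^{(i)}_{P_i}(a/P_i)}{P_i}\,e(-na/P_i).
$$
So the sum to be estimated is
\begin{equation}\label{expand}
S=\sum_\xi C_\xi V(x-\xi),\qquad V(y):=\sum_nv(n)e(ny).
\end{equation}
Here $v(n)=t^{(1)}_{\lfloor n/P_1\rfloor}t^{(2)}_{\lfloor n/P_2\rfloor}$ for $0\le n<N$ and $v(n)=0$ otherwise, and
$$
\xi=\frac{a_1}{P_1}+\frac{a_2}{P_2},\qquad|C_\xi|=F^{(1)}_{Kk_1}\Big(\frac{a_1}{P_1}\Big)F^{(2)}_{Kk_2}\Big(\frac{a_2}{P_2}\Big)\qquad(0\le a_i<P_i).
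$$
Since $P_1,P_2$ are coprime and $P_1P_2\le N$, the points $\xi\in\T$ are distinct and $1/N$-separated.

{\em First step: if $K$ is large enough, then for $N^{-1/2}\le\rho\le1$,}
\begin{equation}\label{coef}
\sum_{\|x-\xi\|\le\rho}|C_\xi|^2\ll N^{\eps}\rho^{u}.
\end{equation}
We drop the index $i$ for a moment. Let $\omega(j)$ be the maximum of $F_K^2$ on $[j/p,(j+1)/p]$, and let $\Omega=\sum_{0\le j<p}\omega(j)$. The polynomial $f=\sigma_p/p$ satisfies $|f|=F_K$, $\|f\|_2^2=1/p$ and $\|f'\|_2\le2\pi p\|f\|_2$. On an interval $J$ of length $1/p$,
$$
p\int_J|f|^2\le\max_J|f|^2\le p\int_J|f|^2+2\int_J|ff'|.
$$
Hence $1\le\Omega\le1+4\pi$. Let $\nu$ be the measure whose digits in base $p$ are independent with distribution $\omega/\Omega$. By (I), $\omega(j)/\Omega\le C^2p^{-2\delta}$ with $C$ independent of $K$. By \eqref{cocycle},
$$
F_{Kk}(a/P)^2\le\Omega^k\,\nu\big([a/P,(a+1)/P)\big),\qquad\Omega^k\le N^{2/K}.
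$$
The left side of \eqref{coef} is therefore at most
$$
N^{4/K}\,\nu_1*\nu_2\big(\{y\in[0,2]:\|y-x\|\le\rho+P_1^{-1}+P_2^{-1}\}\big).
$$
By Theorem \ref{thm:Sh}, this is $\ll_K N^{4/K}\rho^{u-O(1/K)}$, and \eqref{coef} follows.

{\em Second step: the high digits.} Let $\rho$ run through the powers of $2$ in $[N^{-1/2},1/2]$. Let $\Xi_\rho$ be the set of $\xi$ with $\rho/2<\|x-\xi\|\le\rho$, the lower constraint being omitted for the smallest $\rho$. We claim that
\begin{equation}\label{high}
\sum_{\xi\in\Xi_\rho}|V(x-\xi)|^2\ll N^{3/2}\rho^{-1}.
\end{equation}
The large sieve inequality gives $\sum_\xi|V(x-\xi)|^2\ll N^2$, which is \eqref{high} for the smallest $\rho$. For the other values put $H=1/(2\rho)$. Then $|e(-H(x-\xi))-1|\ge1$ on $\Xi_\rho$. The function $v$ is bounded and has $O(N^{1/2})$ jumps, so
$$
\sum_n|v(n+H)-v(n)|^2\ll HN^{1/2}.
$$
We obtain \eqref{high} by applying the large sieve to $v(\cdot+H)-v$.

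By \eqref{expand}, \eqref{coef}, \eqref{high} and the Cauchy--Schwarz inequality,
$$
|S|\ll\sum_\rho\big(N^{3/2+\eps}\rho^{u-1}\big)^{1/2}\ll N^{1-u/4+\eps}.
$$
Since $1-u/4=\max(\frac34,\frac{\gamma_1+\gamma_2}2)$, the theorem is proved.\qed

\subsection{Proof of Theorem A}
(1) Detect the three congruences by additive characters, with $c_i=j_i/m_i$. The terms with $j_1=j_2=0$ give $N/(rm_1m_2)+O(1)$. The terms in which exactly one $j_i$ is nonzero give $O(N^\lambda)$ by (I). By Theorem \ref{thm:product}, the others give $O(N^{\max(\frac34,\frac{\lambda_1+\lambda_2}2)+\eps})$. One of the bases is odd, so $\lambda>3/4$ by Lemma \ref{lem:34}. The last maximum is thus at most $\lambda$, and it is less than $\lambda$ if $\lambda_1\neq\lambda_2$.

(2) Say $\lambda=\gamma(q_1;j/m_1)$, and suppose that all errors are $O_r(N^{\lambda'})$ with $0<\lambda'<\lambda$. Let $x$ be rational with denominator $r$. Multiply the count by $e(jl_1/m_1+ax)$ and sum over $a,l_1,l_2$. We get $\sigma_N^{(q_1;j/m_1)}(x)=O_x(N^{\lambda'})$. Periodic points are rational, so this contradicts (II).\qed

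\section{Weighted Thue-Morse polynomials}\label{sec:weighted}

\subsection{The exponent $\kappa(c)$}
Put
$$
A_L=A_L(c):=\max_x\sum_{0\le a<q^L}F_L(x+aq^{-L}).
$$
We have $A_L\ge1$ by Parseval's identity. We also have $A_{K+L}\le A_KA_L$: write $aq^{-K-L}=a_1q^{-K}+a_2q^{-K-L}$, use \eqref{cocycle}, and sum first over $a_1$. So we can define
$$
\alpha(c):=\lim_{L\to\infty}\frac{\log_qA_L}L=\inf_{L\ge1}\frac{\log_qA_L}L\ge0,\qquad\kappa(c):=\alpha(c)+\delta(c).
$$
A single highest peak contributes about $N^{-\delta}$ to $\int|\sigma_N|$. The exponent $\kappa(c)$ bounds how much larger the whole integral is. The estimate of $A_1$ below is of a classical type (compare \cite{MR2010}).

\begin{lemma}\label{lem:kappa}
{\rm (1)} For all $q$ and $c$ we have $q^{\kappa(c)}\le\log q+2$. In particular $\kappa(c)<1/5$ if $q\ge10^6$.

{\rm (2)} For fixed $q$, we have $\kappa(c)\to0$ as $\|(q-1)c\|\to0$.
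\end{lemma}
\begin{proof}
(1) $A_1$ is the maximum of $\sum_{j=-1}^{q-2}g(\frac{y+j}q)$ over $0\le y\le1$. The squares of the terms add up to $1$, so the first two terms add up to at most $\sqrt2$. By convexity, the others add up to at most
\begin{align*}
\int_{y+1/2}^{q-3/2+y}\frac{dv}{q\sin(\pi v/q)}
&=\frac1\pi\log\Big(\cot\frac{\pi(\frac12+y)}{2q}\,\cot\frac{\pi(\frac32-y)}{2q}\Big)\\
&\le\frac1\pi\log\frac{16q^2}{3\pi^2}.
\end{align*}
Hence $A_1\le\frac2\pi\log q+1.22\le\frac2\pi(\log q+2)$. By Lemma \ref{lem:crude}, $q^\delta\le\pi/2$. Finally $\log10^6+2<15.82<10^{6/5}$, and $q^{1/5}-\log q$ increases for $q\ge10^6$.

(2) Adding $1/(q-1)$ to $c$ only translates $F_L$, so we may suppose that $c\to0$. Then $q^{-\delta}\ge g(c)\to1$. For $c=0$, $F_L$ is the function $g$ of the base $q^L$, so $A_L(0)\le L\log q+2$. Since $A_L(c)$ is continuous in $c$, we get $\limsup_{c\to0}\alpha(c)\le L^{-1}\log_q(L\log q+2)$ for every $L$.
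\end{proof}

\begin{lemma}\label{lem:local}
Let $\kappa(c)<\kappa<1$. If $0<\Delta\le1$, if $\Xi\subset\T$ is $\Delta$-separated, and if $B\ge1$, then
$$
\int_{\mathrm{dist}(y,\Xi)\le B/N}|\sigma_N(y)|\,dy\ll(B/\Delta)^\kappa N^{-\delta}.
$$
\end{lemma}
\begin{proof}
Let $\rho=B/N$, and let $U$ be the union of the arcs $J_\xi=[\xi-\rho,\xi+\rho]$ with $\xi\in\Xi$. Since $\kappa>\delta$, it suffices by \eqref{cut} to prove that for all $L\ge0$,
\begin{equation}\label{localL}
\int_Uq^LF_L\ll q^{-\delta L}(q^L\rho/\Delta)^\kappa .
\end{equation}
Call $L$-cells the intervals $[aq^{-L},(a+1)q^{-L}]$. On an $L$-cell $J$ we have $\max_J|f|\le q^L\int_J|f|+\int_J|f'|$. Apply this to $f=q^{-L}\sigma_{q^L}$, together with Bernstein's inequality $\|f'\|_1\le2\pi q^L\|f\|_1$. We get
\begin{equation}\label{cells}
\sum_{L\text{-cells }J}\max_JF_L\ll\int_\T q^LF_L\le A_L\ll q^{(\kappa-\delta)L}.
\end{equation}
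If $\Delta\le\rho$, this gives \eqref{localL} at once. If $\rho<\Delta\le q^{-L}$, then $U$ occupies a proportion $O(\rho/\Delta)$ of each $L$-cell, and \eqref{localL} follows again.

Now let $\Delta>\max(\rho,q^{-L})$. Put $K=\lfloor\log_q\frac1\Delta\rfloor$ and $K'=\min(L,\lfloor\log_q\frac1\rho\rfloor)$, so that $0\le K\le K'\le L$. By \eqref{cocycle},
$$
F_L(y)\ll F_K(y)\cdot q^{-\delta(K'-K)}\cdot F_{L-K'}(q^{K'}y).
$$
Each $K$-cell meets $O(1)$ of the arcs $J_\xi$. So \eqref{cells} gives
$$
\sum_{\xi\in\Xi}\max_{J_\xi}F_K\ll q^{-\delta K}\Delta^{-\kappa}.
$$
Moreover, for each $\xi$,
$$
\int_{J_\xi}q^LF_{L-K'}(q^{K'}y)\,dy\ll q^{-\delta(L-K')}(q^L\rho)^\kappa .
$$
Indeed, if $K'<L$, then $\rho\le q^{-K'}<q\rho$ and the integral is at most $2A_{L-K'}$. If $K'=L$, then $q^L\rho\le1$ and the integral is at most $2q^L\rho$. The last three displays imply \eqref{localL}.
\end{proof}

\subsection{Inserting a weight}
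For a sequence $w=(w(n))_{n\ge0}$ put
$$
W_N(y):=\sum_{n<N}w(n)e(ny),\qquad D_N(y):=\sum_{n<N}e(ny).
$$
Below, $a/r$ denotes a reduced fraction in $\T$. For $H\ge1$, let $\MM(H)$ be the union of the arcs $\|y-a/r\|\le H/(rN)$ with $r\le H$.

\begin{definition}
Let $0<b\le1$ and $0<\omega\le1/2$. We say that $w$ has \emph{type} $(b,\omega)$ if the following two conditions hold.

(W1) There is $C$ such that $W_N(y)\ll NH^{-b}(\log N)^C$ whenever $1\le H\le N^\omega$ and $y\notin\MM(H)$.

(W2) There are numbers $\widehat w(a/r)\ll r^{-b}$ such that, for every $A>0$,
$$
W_N(a/r+z)=\widehat w(a/r)D_N(z)+O_A\big(N(\log N)^{-A}\big)
$$
whenever $r\le(\log N)^A$ and $|z|\le(\log N)^A/N$.
\end{definition}

\begin{prop}\label{prop:transfer}
Suppose that $w$ has type $(b,\omega)$ and that $\kappa(c)<b\omega$. Then there is $\eta>0$ such that, uniformly for $x\in\T$ and $1\le R\le\log N$,
$$
\sum_{n<N}w(n)t_ne(nx)=\sum_{a/r:\ r\le R}\widehat w(a/r)\,\sigma_N(x-a/r)+O(N^\gamma R^{-\eta}).
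$$
In particular, the left side is $O(N^\gamma)$ uniformly in $x$.
\end{prop}
\begin{proof}
Fix $\kappa$ with $\kappa(c)<\kappa<b\omega$. Then $\kappa<1/2$ and $\eta:=b-2\kappa\in(0,1)$. Since $R\le\log N$, errors $O(N^\gamma/\log N)$ are acceptable. The left side equals
$$
\int_\T W_N(y)\sigma_N(x-y)\,dy .
$$
The fractions with $Q\le r\le2Q$ are $1/(4Q^2)$-separated. Apply Lemma \ref{lem:local} with $B=H/Q$ and sum over dyadic $Q\le H$. Apply it also to a single point, with $\Delta=1$ and $B=N$. We obtain
\begin{equation}\label{majorL1}
\int_{\MM(H)}|\sigma_N(x-y)|\,dy\ll H^{2\kappa}N^{-\delta},\qquad\int_\T|\sigma_N|\ll N^{\kappa-\delta}.
\end{equation}

{\em Minor arcs.} Let $H_0=(\log N)^A$, where $A$ is a large constant. By (W1) and \eqref{majorL1}, the complement of $\MM(N^\omega)$ contributes $\ll N^{\gamma+\kappa-b\omega}(\log N)^C$. For $H_0\le H\le N^\omega$, the set $\MM(2H)\setminus\MM(H)$ contributes $\ll N^\gamma H^{-\eta}(\log N)^C$. So the complement of $\MM(H_0)$ contributes $O(N^\gamma/\log N)$.

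{\em Major arcs.} For large $N$ the arcs of $\MM(H_0)$ are disjoint. By (W2) with exponent $2A$ and by \eqref{majorL1}, their contribution is, up to an acceptable error,
\begin{equation}\label{major}
\sum_{a/r:\ r\le H_0}\widehat w(a/r)\int_{|z|\le H_0/(rN)}D_N(z)\,\sigma_N(x-a/r-z)\,dz .
\end{equation}
We split the range of $z$ into the set $\|z\|\le1/N$, for which we put $B=1$, and the sets $B/(2N)<\|z\|\le B/N$ with $B=2,4,8,\dots$. On each of them $D_N(z)\ll N/B$. By Lemma \ref{lem:local}, the terms of \eqref{major} with $Q<r\le2Q$ contribute
$$
\ll Q^{-b}\sum_B\frac NB(Q^2B)^\kappa N^{-\delta}\ll N^\gamma Q^{-\eta}.
$$
Thus the terms with $r>R$ contribute $O(N^\gamma R^{-\eta})$.

There are at most $R^2$ other terms. In each of them we extend the integral to $\T$, after which it equals $\sigma_N(x-a/r)$. By Lemma \ref{lem:local} with $\Delta=1$, the total error in doing so is
$$
\ll R^2\sum_{B\ge H_0/R}B^{\kappa-1}N^\gamma\ll R^{5/2}H_0^{-1/2}N^\gamma .
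$$
This is acceptable if $A\ge7$.
\end{proof}

For a multiple $M$ of $q(q^2-1)$, let $\Gamma_M\subset\T$ be the group of rationals whose denominator divides a power of $M$.

\begin{coro}\label{cor:model}
In Proposition \ref{prop:transfer}, suppose moreover that $(q,m)$ is large, that $c$ is extremal, and that $\widehat w$ vanishes at all but finitely many points of $\Gamma_M$. Put $w^\flat(n)=\sum_{\xi\in\Gamma_M}\widehat w(\xi)e(-n\xi)$. If $D$ divides a power of $M$, then for every integer $n_0$,
$$
\sum_{\substack{n<N\\ n\equiv n_0\bmod D}}w(n)t_n=\sum_{\substack{n<N\\ n\equiv n_0\bmod D}}w^\flat(n)t_n+o(N^\lambda).
$$
\end{coro}
\begin{proof}
Let $x\in\Gamma_M$. Every point whose orbit falls into $\OO$ belongs to $\Gamma_M$. So if $a/r\notin\Gamma_M$, then $\sigma_N(x-a/r)=o(N^\lambda)$ by Lemma \ref{lem:AP}(1). Letting first $N\to\infty$ and then $R\to\infty$ in Proposition \ref{prop:transfer}, we get
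$$
\sum_{n<N}\big(w(n)-w^\flat(n)\big)t_ne(nx)=o(N^\lambda).
$$
Now multiply by $e(-n_0x)$ and average over the points $x$ with $Dx=0$.
\end{proof}

\subsection{The remaining parameters}
In small bases we need an estimate for those $c$ for which $\kappa(c)$ is not small.

\begin{theorem}[{\cite[Theorem 1]{MR2015}, \cite[Theorem 1]{MR2018}}]\label{thm:MR}
For every $q\ge2$ there is $\eta_q>0$ such that, for every $c$ with $\delta(c)>0$ and uniformly in $x$,
$$
\Big|\sum_{n<N}\Lambda(n)t_ne(nx)\Big|+\Big|\sum_{n<N}t_{n^2}e(nx)\Big|\ll N^{1-\eta_q\delta(c)} .
$$
\end{theorem}

Here $\Lambda$ is the von Mangoldt function. The theorems cited apply to unimodular sequences with the carry property, of which $t_n$ is the basic example, whose normalized exponential sums of length $q^L$ are bounded by $q^{-\phi(L)}$. Up to powers of $\log N$, they save a fixed power of $q^{\phi(L)}$, where $L$ is a fixed proportion of $\log_qN$. By (I) we may take $\phi(L)=\delta(c)L-O(1)$, which gives the form stated.

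\section{The sum of digits of primes}\label{sec:primes}

The weight $\Lambda$ has type $(\frac12,\frac25)$, with $\widehat\Lambda(a/r)=\mu(r)/\varphi(r)$. Indeed, (W2) is the usual consequence of the Siegel--Walfisz theorem \cite[Ch.~26]{Dav}. To check (W1), take by Dirichlet's theorem a fraction with $r\le N/H$ and $\|y-a/r\|\le H/(rN)$. If $y\notin\MM(H)$, then $r>H$. Vinogradov's estimate \cite[Ch.~25]{Dav} gives, for $H\le N^{2/5}$,
$$
W_N(y)\ll\big(Nr^{-1/2}+N^{4/5}+(Nr)^{1/2}\big)(\log N)^4\ll NH^{-1/2}(\log N)^4 .
$$
So Proposition \ref{prop:transfer} yields the exact analogue of (I) along the primes:
\begin{equation}\label{primesup}
\sup_x\Big|\sum_{n<N}\Lambda(n)t_ne(nx)\Big|\ll N^{\gamma(q;c)}\qquad\text{if }\ \kappa(c)<\tfrac15 .
\end{equation}
By Lemma \ref{lem:kappa}(1), this covers every $c$ when $q\ge10^6$.

\subsection{Proof of Theorem B}
We claim that $m_0$ can be chosen so that the following holds for all large pairs and all $c=j/m$ with $0<j<m$. If $c$ is extremal, then $\kappa(c)<1/5$. If not, the left side of \eqref{primesup} is $o(N^\lambda)$.

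For $q\ge10^6$ this follows from \eqref{primesup} and Proposition \ref{prop:lambda}. For each $q<10^6$, Lemma \ref{lem:kappa}(2) provides $\beta_1>0$ such that $\kappa(c)<1/5$ when $\|(q-1)c\|\le\beta_1$. These parameters are handled in the same way, and they include the extremal ones if $m\ge1/\beta_1$. If $\|(q-1)c\|>\beta_1$, Lemma \ref{lem:crude} gives $\delta(c)\ge\delta_0$ for some $\delta_0>0$ depending only on $q$. Theorem \ref{thm:MR} then gives the bound $N^{1-\eta_q\delta_0}$. This is $o(N^\lambda)$ for large $m$, since $\lambda\to1$ as $m\to\infty$ by \eqref{formula}. The claim is proved.

In particular $\lambda>4/5$, so the proper prime powers, which contribute $O(N^{1/2})$, are negligible. Put
$$
\Psi_j(N):=\sum_{n<N,\ n\equiv a\bmod r}\Lambda(n)t_n^{(q;j/m)}\qquad(0<j<m).
$$
By the claim and \eqref{primesup}, $\Psi_j(N)\ll N^\lambda$ uniformly in $a$ and $r$. Partial summation therefore gives
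\begin{equation}\label{EPsi}
E(N;l,a,r)\log N=\frac1m\sum_{0<j<m}e(-jl/m)\Psi_j(N)+O\Big(\frac{N^\lambda}{\log N}\Big).
\end{equation}
This proves (1).

Only finitely many points of $\Gamma_M$ have a squarefree denominator, and
\begin{equation}\label{sieve}
\Lambda^\flat(n)=\prod_{p\mid M}\Big(1-\frac1{p-1}\sum_{k=1}^{p-1}e(-kn/p)\Big)=\frac M{\varphi(M)}\mathbf 1_{\gcd(n,M)=1}.
\end{equation}
If $j/m$ is extremal, Corollary \ref{cor:model} allows us to replace $\Lambda$ by $\Lambda^\flat$ in $\Psi_j(N)$, with an error $o(N^\lambda)$. If it is not, both sums are $o(N^\lambda)$. So (2) follows from \eqref{EPsi}.

Finally take $r=q(q^2-1)$ and $a=1$. Then $\Lambda^\flat$ is a positive constant on the progression. By Lemma \ref{lem:AP}(2), $\Psi_j(N)$ is not $o(N^\lambda)$ for extremal $j/m$. Fourier inversion in $l$ in \eqref{EPsi} gives (3).\qed

\subsection{The path of $\sigma_N(x_0)$}
Let $q$ be even and $c=1/2$. To find the sign of the bias we need to control the argument of $\sigma_N(x_0)$ for all $N$. For $q=2$ these points trace the von Koch curve, a well-known picture behind the theorems of Newman and Coquet.

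\begin{lemma}\label{lem:Koch}
For all $N\ge1$ we have $|\sigma_N(x_0)|\gg N^{\log_q\cot\vartheta}$ and $0\le\arg\sigma_N(x_0)\le(q-1)\vartheta$.
\end{lemma}
\begin{proof}
For $0\le n\le q^L$, let $z_L(n)$ be $\sigma_n(x_0)/\sigma_{q^L}(x_0)$ if $L$ is even, and the conjugate of this number if $L$ is odd. Recall that $(q+1)\vartheta=\pi/2$. Consider the points
$$
z_*=\frac12-\frac i2\tan\vartheta,\qquad v_j=z_*+\frac{e^{i(\pi-(2j+1)\vartheta)}}{2\cos\vartheta}\qquad(0\le j\le q).
$$
We have $v_0=0$, $v_q=1$ and $v_{j+1}-v_j=e^{i(q-1-2j)\vartheta}\tan\vartheta$. A digit $j$ in position $L$ multiplies $t_ne(nx_0)$ by $e^{(-1)^L2ij\vartheta}$. Hence, by \eqref{Zq}, for $0\le j<q$ and $0\le n\le q^L$,
$$
z_{L+1}(jq^L+n)=S_j(z_L(n)),\qquad S_j(z):=v_j+(v_{j+1}-v_j)\overline z .
$$

Let $\mathcal T$ be the closed triangle with vertices $0$, $1$ and $\zeta=\frac12+\frac i2\cot2\vartheta$. Its angles at $0$ and $1$ are $(q-1)\vartheta$. We claim that $S_j(\mathcal T)\subset\mathcal T$ for all $j$. The points $v_j$ lie in order on a circular arc above $[0,1]$. They form a convex polygon whose angles at $0$ and $1$ are also $(q-1)\vartheta$. So $S_j(0)$ and $S_j(1)$ lie in $\mathcal T$. With $u_j=e^{i(\pi-(2j+2)\vartheta)}$ we have $v_{j+1}-v_j=-iu_j\tan\vartheta$, and
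$$
S_j(\tfrac12)=z_*+\frac{u_j}2,\qquad S_j(\zeta)=z_*+\frac{1-\tan\vartheta\cot2\vartheta}2\,u_j=z_*+\frac{u_j}{4\cos^2\vartheta}.
$$
As $4\cos^2\vartheta\ge3$, the point $S_j(\zeta)$ lies on the segment from $z_*$ to $S_j(\frac12)\in\mathcal T$. This segment crosses the real axis within $[0,1]$. The imaginary part of $S_j(\zeta)$ is
$$
\frac{\sin(2j+2)\vartheta-\sin2\vartheta}{4\cos^2\vartheta}\ge0 .
$$
Thus $S_j(\zeta)\in\mathcal T$, and the claim follows by convexity.

Since $z_0(n)\in\{0,1\}$, induction shows that all the points $z_L(n)$ lie in $\mathcal T$. Taking $L$ even, we obtain the bound on the argument. For $j\ge1$, the three vertices of $S_j(\mathcal T)$ have positive real part. So $|z_{L+1}(N)|\gg1$ for $q^L\le N\le q^{L+1}$, and the bound on the modulus follows from \eqref{Zq}.
\end{proof}

\subsection{Proof of Theorem C}
Take $r=1$ and $M=q(q^2-1)$, and let $c=j/m$ with $(q-1)j\equiv1\bmod m$. By Corollary \ref{cor:model}, and because $\widehat\Lambda$ is even, $\Psi_j(N)$ equals the finite sum $\sum_{\xi\in\Gamma_M}\widehat\Lambda(\xi)\sigma_N(\xi)$ up to $o(N^\lambda)$. By Lemma \ref{lem:AP}(1) we need only keep the $\xi$ whose orbit falls into $\OO$. These are the points $x+\xi'$, where $x\in\OO$ and the denominator of $\xi'$ divides a power of $q$. For them $\widehat\Lambda(x+\xi')=\widehat\Lambda(\xi')\mu(q_*)/\varphi(q_*)$. Summing over $\xi'$ as in \eqref{sieve}, we get
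\begin{equation}\label{race}
\Psi_j(N)=\frac{\mu(q_*)}{\varphi(q_*)}\,\frac q{\varphi(q)}\sum_{x\in\OO}\sigma_N^*(x)+o(N^\lambda),
\end{equation}
where $\sigma^*_N(x)$ is the sum of $t_ne(nx)$ over the $n<N$ coprime to $q$. If $\mu(q_*)=0$, then \eqref{EPsi} gives $E(N;l,0,1)=o(N^\lambda/\log N)$. The converse in (1) is contained in the following two cases, in which $\mu(q_*)\ne0$.

{\bf Case 1.} $m=2$. Here $\sum_{x\in\OO}\sigma^*_N(x)=2\re\sigma^*_N(x_0)$. Pairing the digits $k$ and $q-k$, we find
$$
\sigma^*_q(x_0)=\rho e^{iq\vartheta},\qquad\rho:=\sum_{0<k<q,\ \gcd(k,q)=1}\cos(2k-q)\vartheta>0 .
$$
Put $N'=\lfloor N/q\rfloor$. Since $qx_0\equiv-x_0$, we have $\sigma_N^*(x_0)=\rho e^{iq\vartheta}\,\overline{\sigma_{N'}(x_0)}+O(1)$. By Lemma \ref{lem:Koch}, the argument of the main term lies in $[\vartheta,q\vartheta]$, and $q\vartheta<\pi/2$. So for large $N$,
$$
\re\sigma^*_N(x_0)\ge\rho\cos(q\vartheta)\,|\sigma_{N'}(x_0)|-O(1)\gg N^\lambda .
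$$
As $\sum_{p<N}(-1)^{s_q(p)}=2E(N;0,0,1)$, the lower bound in (2) follows from \eqref{EPsi} and \eqref{race}. The upper bound is Theorem B(1).

{\bf Case 2.} $m\ge3$. Here $\OO=\{x\}$ and $t_ne(nx)=e(\theta s_q(n))$, with $\theta=\frac1{m(q-1)}$. The same pairing shows that $\sigma^*_q(x)\ne0$. Moreover $\sigma_q(x)=q^\lambda e(\frac1{2m})$ and $\sigma^*_{q^L}(x)=\sigma^*_q(x)\sigma_q(x)^{L-1}$. The extremal indices are $j$ and $m-j$. By \eqref{EPsi} and \eqref{race}, there is a complex number $Z\neq0$ such that for $N=q^L$,
$$
E(N;l,0,1)=\Big(\re\Big[Ze\Big(\frac L{2m}-\frac{jl}m\Big)\Big]+o(1)\Big)\frac{N^\lambda}{\log N}.
$$
Given $l$, choose the class of $L$ modulo $2m$ so that the number in square brackets has argument at most $\frac\pi{2m}$ in absolute value. Since $j$ is invertible modulo $m$, the argument for any other class $l'$ is at least $\frac{3\pi}{2m}$ in absolute value. This proves (3), and completes the proof of (1).\qed

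\section{The sum of digits of polynomial values}\label{sec:poly}

Let $P$ be as in Theorem D, with leading coefficient $a_d$. Implied constants may now depend on $P$. We attach to $P$ the weight
$$
w_P(v):=\sum_{n\ge0,\ P(n)=v}P'(n).
$$

\begin{lemma}\label{lem:Weyl}
There is $b=b(d)\in(0,1/d)$ such that $w_P$ has type $(b,\frac12)$, with
$$
\widehat w_P(a/r)=\frac1r\sum_{n\bmod r}e(aP(n)/r).
$$
\end{lemma}
\begin{proof}
We use Weyl's inequality in the following form \cite[Lemma 4.4]{GT}. There is $C=C(d)>0$ such that if $f$ is a real polynomial of degree $d$ with leading coefficient $f_d$, and if $|\sum_{n<Y}e(f(n))|\ge\tau Y$ with $0<\tau<1/2$, then $\|kf_d\|\ll\tau^{-C}Y^{-d}$ for some integer $1\le k\ll\tau^{-C}$.

For large $X$, the integers $n\ge0$ with $P(n)<X$ form an interval $[0,n_X)$ with $n_X\asymp X^{1/d}$, and
$$
W_X(y)=\sum_{n<n_X}P'(n)e(yP(n))\ll X .
$$
Suppose that $|W_X(y)|\ge\tau X$ with $0<\tau<1/2$. By partial summation, there is $Y\le n_X$ with $|\sum_{n<Y}e(yP(n))|\gg\tau n_X$. In particular $Y\gg\tau n_X$. So $\|ka_dy\|\ll\tau^{-C-d}/X$ for some $1\le k\ll\tau^{-C}$. That is, $y\in\MM(H)$ for some $H\ll\tau^{-C-d}$, the arcs being defined with $X$ in place of $N$. This proves (W1) with $b=1/(C+d)$.

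Suppose next that $|\widehat w_P(a/r)|\ge\tau$. Letting $Y\to\infty$ through the multiples of $r$ in Weyl's inequality, we find $r\mid ka_d$ with $1\le k\ll\tau^{-C}$. Hence $\widehat w_P(a/r)\ll r^{-b}$. Finally, split $n$ into classes modulo $r$ and compare each sum with $\frac1r\int P'(u)e(zP(u))\,du$. This gives
$$
W_X(a/r+z)=\widehat w_P(a/r)D_X(z)+O\big(rX^{1-1/d}(1+|z|X)\big),
$$
which implies (W2).
\end{proof}

\subsection{The upper bound in Theorem D}
By Lemma \ref{lem:kappa}(1), there is $q_0(d)\ge10^6$ such that $\kappa(c)<b/2$ for all $c$ when $q\ge q_0(d)$. Whenever $\kappa(c)<b/2$, Proposition \ref{prop:transfer} with length $P(N)$ gives
$$
\sum_{n<N}P'(n)t_{P(n)}\ll N^{d\gamma}.
$$
Since $d\delta\le d\kappa(c)<1$, partial summation yields $\sum_{n<N}t_{P(n)}\ll N^{1-d\delta}$. The same holds for the polynomial $P(a+rn)$. Summing over $c=j/m$ with $0<j<m$, we obtain the required estimate for $q\ge q_0(d)$.

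Let $P(n)=n^2$ and $q<q_0(2)$. By Lemma \ref{lem:kappa}(2), the preceding argument applies when $\|(q-1)c\|\le\beta_1$, for some $\beta_1>0$ depending only on $q$. For the other $c$, Lemma \ref{lem:crude} and Theorem \ref{thm:MR} bound the sum of $t_{n^2}$ over a progression by $O(N^{1-\eta'})$, with $\eta'>0$ depending only on $q$. If $m$ is large enough, then $(q,m)$ is a large pair and $1-\eta'<2\lambda-1$. So only finitely many pairs are excluded.

\subsection{The optimality in Theorem D}
In all the cases just considered, $(q,m)$ is large, and we may assume that $\kappa(c)<b/2$ for an extremal $c=j/m$. Fix this $c$ and put $M=q(q^2-1)$. Choose an integer $a\ge0$ with $P'(a)>0$, and let $r=MP'(a)$ and $D_0=rP'(a)$. Since $r^2=MD_0$, Taylor's formula gives
$$
\widetilde P(n):=P(a+rn)=P(a)+D_0\big(n+MG(n)\big),\qquad G\in\Z[x].
$$
For every $k$, the map $n\mapsto n+MG(n)$ permutes the classes modulo $M^k$. Indeed, it multiplies differences by integers congruent to $1$ modulo $M$. Let $w=w_{\widetilde P}$. It follows that for $\xi\in\Gamma_M$ we have $\widehat w(\xi)=e(P(a)\xi)$ if $D_0\xi=0$, and $\widehat w(\xi)=0$ otherwise. Hence
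$$
w^\flat(v)=D_1\mathbf 1_{v\equiv P(a)\bmod D_1},
$$
where $D_1$ is the largest divisor of $D_0$ that divides a power of $M$. Let $D=M^k$, with $k\ge1$, be a multiple of $D_1$. By Corollary \ref{cor:model},
$$
\sum_{\substack{n\ge0,\ \widetilde P(n)<X\\ \widetilde P(n)\equiv P(a)\bmod D}}\widetilde P'(n)\,t_{\widetilde P(n)}=D_1\sum_{\substack{v<X\\ v\equiv P(a)\bmod D}}t_v+o(X^\lambda).
$$
The right side is not $o(X^\lambda)$, by Lemma \ref{lem:AP}(2).

Suppose that the error in Theorem D were $o(N^{1-d(1-\lambda)})$ for all $l$ and all progressions modulo $rD$. Then the sum of $t_{P(n)}$ over each of these progressions would be $o(N^{1-d(1-\lambda)})$ as well. The congruence on the left side above selects a union of classes of $n$ modulo $D$. So, by partial summation, the left side would be $o(X^\lambda)$. This contradiction completes the proof of Theorem D.\qed

\end{document}
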